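\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\newtheorem{maindef}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\hM}{\widehat M}
\newcommand{\hg}{\widehat g}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\sD}{\mathsf D}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Boundary Regularity for Symmetrization]
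{Boundary Regularity for Symmetrization\\ in Symmetric Spaces of Noncompact Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
John's symmetrization slides the segments in which a domain meets the orbits of a transvection until the surface area is least. The resulting domain was known to be smooth only away from the orbits tangent to the original boundary. We prove that it is smooth, and real analytic for analytic data, over every nondegenerate tangency. This holds for every free and proper isometric flow. Examples show that nondegeneracy cannot be omitted in any symmetric space of noncompact type of dimension at least three.
\end{abstract}

\maketitle

\section*{Introduction}

Steiner symmetrization centers a family of parallel chords on an orthogonal hyperplane. It extends to warped products, see Morgan, Howe and Harman \cite{MHH}. In these settings the symmetrized domain is given by a formula, from which its regularity can be studied. For instance, Lin \cite{Lin} proved that Steiner symmetrization preserves the class of $C^2$ convex bodies of positive Gauss curvature.

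The orbits of a transvection in a symmetric space usually have no orthogonal hypersurface. With the isoperimetric problem in mind, John \cite{J} therefore positioned the chords by minimizing area. (For a recent and different approach to the isoperimetric problem in rank one, see Kalaj \cite{Ka}.) The Euler--Lagrange equation says that the mean curvatures at the two ends of each chord agree. In euclidean space this condition has been studied in \cite{LN,LYY}.

John proved existence, uniqueness and interior regularity. He left open what happens along the equator, where the upper and lower parts of the new boundary meet. His estimates are interior ones and do not show that the new domain is bounded. We know of no later result on these questions, which are the subject of this paper.

\section{Main Results}

Let $\tau_t$ be a free and proper isometric action of $\bbR$ on a Riemannian manifold $(\hM^n,\hg)$, $n\ge3$, with Killing field $K$. A transvection of a symmetric space of noncompact type is an example. If $\pi:\hM\to M$ is the projection to the orbit space, a section gives
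\[
\hM=M\times\bbR,\qquad K=\partial_t,\qquad \hg=g+k^2(dt+w)^2,
\]
where $k>0$ is a function and $w$ is a $1$--form on $M$.

Let $\hO\subset\hM$ be a compact connected domain with smooth boundary, and let $\Omega$ be the projection of its interior. Write $2h(z)$ for the measure of $\{t:(z,t)\in\hO\}$. The hypotheses of \cite[Theorem 1]{J} are:
\begin{enumerate}
\item every orbit meets $\hO$ in a connected set;
\item $h$ is smooth in the open set $\Omega$.
\end{enumerate}

\begin{maindef}[\bf Symmetrization]
The symmetrized domain $S(\hO)$ is the closure of $\{(z,t):z\in\Omega,\ |t-u_0(z)|<h(z)\}$, where $u_0$ minimizes
\[
\cF(u)=\int_\Omega\sum_\pm\sqrt{1+k^2|w+du\pm dh|^2}\;\mathrm{dvol}_g,
\qquad u\in W^{1,1}_{\rm loc}(\Omega).
\]
\end{maindef}

John's theorem says that $u_0$ exists, is unique up to a constant, and is smooth in $\Omega$. His argument assumes that $\partial\Omega$ is smooth; Proposition \ref{exist} below does not.

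Write $\hO=\{F\le0\}$ with $dF\neq0$ on the boundary. A boundary point is a \emph{tangency} if $KF=0$ there, and a \emph{fold} if in addition $KKF\ne0$.

\begin{main}[\bf Boundary regularity]\label{A}
Let $\hO$ satisfy (1) and (2), and let $(z_0,t_0)$ be a fold. Then $u_0$ extends smoothly across $\partial\Omega$ near $z_0$, and $S(\hO)$ has smooth boundary over a neighborhood of $z_0$. If $\hg$ and $\partial\hO$ are real analytic near the fold, then this part of $\partial S(\hO)$ is real analytic.
\end{main}

Nothing is assumed about the other tangencies. If all of them are folds, we obtain a global statement.

\begin{corollary}\label{B}
Suppose that (1) holds and every tangency is a fold. Then (2) holds, and $S(\hO)$ is a compact domain with smooth boundary. It is the image of $\hO$ under a volume preserving diffeomorphism of $\hM$ commuting with $\tau$. Its surface area is smaller than that of $\hO$, unless it is a translate $\tau_t(\hO)$.
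\end{corollary}

\begin{remark}
The corollary applies whenever (1) is stable under $C^2$--small perturbations of $\hO$. Indeed, at a degenerate tangency, adding $\epsilon'-\epsilon(t-t_0)^2$ to $F$, with $0<\epsilon'\ll\epsilon^3$, destroys (1).
\end{remark}

One would like $S(\hO)$ to be smooth under (1) and (2) alone. This is false.

\begin{main}\label{C}
Let $\tau$ be any transvection of a symmetric space of noncompact type of dimension $n\ge3$. There is a real analytic domain satisfying (1) and (2) for which $S(\hO)$ is not of class $C^2$. There is also a smooth one for which $S(\hO)$ is not of class $C^1$.
\end{main}

We do not determine which degenerate tangencies produce singularities.

Near a fold, $h$ behaves like the square root of the distance to $\partial\Omega$. The equation for $u_0$ thus degenerates both for large gradients and at the boundary. Section \ref{S2} introduces coordinates adapted to this situation. Section \ref{S3} reduces Theorem \ref{A} to a gradient estimate, by lifting the problem to a space with two more dimensions. The estimate is proved in Section \ref{S4}: a maximum principle shows that a large gradient must be nearly normal to the boundary, and a measure estimate for the flux excludes this. Theorem \ref{C} is proved in Section \ref{S5}.

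\section{Symmetrization near a fold}\label{S2}

\subsection{The height function}

\begin{lemma}\label{fold}
Assume (1), and let $(z_0,t_0)$ be a fold. Near $z_0$, the function $h^2$ has a smooth extension $\phi$ with $d\phi\ne0$ and $\Omega=\{\phi>0\}$. The function $u_1$ giving the midpoints of the chords of $\hO$ also extends smoothly. For analytic data the extensions are analytic.
\end{lemma}

\begin{proof}
We have $KKF>0$, since otherwise some nearby orbit violates (1). By (1) and compactness, orbits near $z_0$ meet $\hO$ only near the fold. The Morse lemma with parameters gives a substitution $t=T(z,r)$, $T_r>0$, such that $F=r^2-\phi_0(z)$, where $d\phi_0\ne0$. The endpoints of the chords are $T(z,\pm\sqrt{\phi_0})$. Now apply to the even and odd parts of $T$ Whitney's theorem \cite{Wh}: a smooth function of $(z,r)$ which is even in $r$ is a smooth function of $(z,r^2)$. In the analytic case use power series.
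\end{proof}

\subsection{Adapted coordinates}

Put $U=t-u$. Then $KU=1$ and $|dU|^2=k^{-2}+|w+du|^2$, so
\[
\cF(u)=\int_{\Omega\times[0,1]}\bigl(|dU+dh|+|dU-dh|\bigr)\,\mathrm{dvol}_{\hg}.
\]
The Euler--Lagrange equation is
\begin{equation}\label{EL}
\Div_{\hg}\Sigma=0,\qquad \Sigma=\sum_\pm\frac{\nabla(U\pm h)}{|\nabla(U\pm h)|}.
\end{equation}

Near the orbit through a fold put $x=\phi\circ\pi$. Take coordinates $y=(y',y^{n-1})$ on $\{x=0\}$, where $y'$ is a chart of $\partial\Omega$ and $y^{n-1}=t$. Extend them to be constant along the flow of $\nabla x/|\nabla x|^2$. This flow commutes with $\tau$, so $K=\partial/\partial y^{n-1}$. We may assume the coordinates cover $0\le x\le x_1$, $|y'|\le5$. We call this set a \emph{patch}. Define
\[
G=|dx|_{\hg}^2\,\hg=dx^2+\gamma_x,\qquad \rho\,dx\,dy=|dx|_{\hg}\,\mathrm{dvol}_{\hg}.
\]
The metrics $\gamma=\gamma_x$ and the density $\rho>0$ are smooth up to $x=0$ and independent of $y^{n-1}$.

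In a patch, norms, gradients and Hessians refer to $G$, and $\Div Y=\rho^{-1}\partial_i(\rho Y^i)$. The symbol $D$ denotes differentiation within the level sets of $x$, and the index $\alpha$ refers to the coordinates $y$. Write
\[
dU=p\,dx+\xi,\qquad R=|\xi|,\qquad b=\frac{dh}{dx}=\frac1{2\sqrt x},\qquad W_\pm=\sqrt{R^2+(p\pm b)^2}.
\]
Since $KU=1$, we have $R\ge r_0$ for a constant $r_0>0$. The integrand of $\cF$ is $\rho\Psi$, where $\Psi=W_++W_-$. Equation \eqref{EL} becomes
\begin{equation}\label{eq}
\Div\sigma=0,\qquad \sigma^i=\partial\Psi/\partial U_i .
\end{equation}
We write $\Psi^{ij}=\partial\sigma^i/\partial U_j$. This matrix is the sum of the orthogonal projections to $\ker d(U\pm h)$, divided by $W_\pm$.

\subsection{Measuring the gradient}

In the $(p,R)$--plane the level sets of $\Psi$ are ellipses with foci $(\pm b,0)$. Their semiaxes are $A=\Psi/2$ and $B=\sqrt{A^2-b^2}$. With $\kappa=bp/A^2\in(-1,1)$ we have
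\begin{equation}\label{ell}
\frac{p^2}{A^2}+\frac{R^2}{B^2}=1,\qquad W_\pm=A(1\pm\kappa).
\end{equation}
It follows that $\sigma=\Theta X$, where
\[
\Theta=\frac1{W_+}+\frac1{W_-},\qquad X=P\,\partial_x+\xi^\sharp,\qquad P=p-\kappa b=\frac{pB^2}{A^2}.
\]
Set
\[
Z=|X|,\qquad \nu=X/Z,\qquad c=P/Z,\qquad s=R/Z,
\]
so that $c^2+s^2=1$. Substitution in \eqref{ell} gives
\begin{gather}
Z^2=B^2(1-\kappa^2),\qquad A^2Z^2=B^4+b^2R^2,\label{id1}\\
\frac{\kappa}{1-\kappa^2}=\frac{bP}{Z^2},\qquad
\frac4{|\sigma|^2}=1+\frac{\kappa^2s^2}{c^2}\quad(c\ne0).\label{id2}
\end{gather}
We also have $R\le Z\le B\le|dU|\le B+b$ and $W_\pm\le Z+2b$.

\section{Analytic properties of the variational problem}\label{S3}

\subsection{A priori estimates}

We use the following known interior estimate. It is the estimate of \cite[Sections 3.3 and 4]{J} without the regularizing term, and goes back to \cite{LU2,GMS}.

\begin{theorem}\label{int}
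Let $u$ be a smooth solution of \eqref{EL} on a ball in $M$. On each smaller concentric ball, $|du|$ is bounded in terms of the two balls, $\|du\|_{L^1}$, and bounds for $g^{\pm1},k^{\pm1},w,h$ and finitely many of their derivatives on the larger ball.
\end{theorem}

Interior bounds for higher derivatives follow by elliptic regularity. The new estimate is the following one, proved in Section \ref{S4}. Its constants may depend on the patch, through $x_1$ and bounds for $\gamma^{\pm1},\rho^{\pm1}$ and finitely many derivatives. They do not depend on $\varepsilon$.

\begin{proposition}\label{grad}
For each $I$ there is $\delta\in(0,x_1/2)$ with the following property. Let $0<\varepsilon<\delta$, and let $U$ be a smooth solution of \eqref{eq} on the part $x\ge\varepsilon$ of the patch. Suppose that
\[
KU=1,\qquad p=0\ \text{ on }\{x=\varepsilon\},\qquad \int\Psi\,dx\,dy'\le I,
\]
and that $B\le B_1$ on $\{x=\delta,\ |y'|\le4\}$. Then $B\le C(I,B_1)$ on $\{\varepsilon\le x\le\delta,\ |y'|\le1\}$.
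\end{proposition}

The required integral bounds are automatic. Suppose $u$ solves \eqref{EL} on a compact smooth domain $\Omega'\subset\Omega$, with $\Sigma$ tangent to the boundary. Testing with $u$ gives
\begin{equation}\label{en}
\int_{\Omega'\times[0,1]}dU(\Sigma)=\int_{\Omega'\times[0,1]}dt(\Sigma)\le C,
\end{equation}
where $C$ is independent of $\Omega'$ and $h$. The integrand of $\cF$ is convex and even in $dU$. Hence, in the metric $\hg$,
\begin{equation}\label{en2}
dU(\Sigma)\ge\max\{0,\ |dU+dh|+|dU-dh|-2|dh|\}.
\end{equation}
This bounds $\|du\|_{L^1}$ locally. It also bounds $\int\Psi$ over a patch, because $b$ is integrable.

\subsection{Approximating problems}

\begin{lemma}\label{neu}
Let $\Omega'\subset\Omega$ be a connected smooth domain with a defining function $\phi$, positive in $\Omega'$, and take $h=\sqrt\phi$. For small $\varepsilon>0$, equation \eqref{EL} has a smooth solution on $\Omega'\cap\{\phi\ge\varepsilon\}$ for which $\Sigma$ is tangent to the boundary.
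\end{lemma}

\begin{proof}
In a patch the boundary condition is $P=0$, that is, $p=0$. Replace $w$ by $\theta w$, $0\le\theta\le1$, and normalize $u$ to have mean zero. For $\theta=0$, a solution is $u=0$.

The linearized problem is a uniformly elliptic conormal problem in divergence form. It is uniquely solvable under the compatibility condition given by the divergence theorem, and the nonlinear operator also satisfies that condition. Thus solvability is open in $\theta$.

Cover $\partial\Omega'$ by the parts $|y'|<1$ of finitely many patches. For small $\varepsilon$, the estimates \eqref{en} and \eqref{en2}, Theorem \ref{int} and Proposition \ref{grad} bound $|du|$ independently of $\theta$. For fixed $\varepsilon$ the problem is then uniformly elliptic with smooth data. The H\"older estimate for the gradient in conormal problems \cite[Chapter 10]{LU1} and the Schauder estimates bound all derivatives. So solvability is also closed in $\theta$.
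\end{proof}

\begin{proposition}\label{exist}
Under (1) and (2), $\cF$ has a minimizer $u_0$, which is unique up to a constant and smooth in $\Omega$. If $(z_0,t_0)$ is a fold, the quantity $B$ associated with $u_0$ is bounded near $z_0$.
\end{proposition}

\begin{proof}
The function $h$ is obtained by integrating a function of bounded variation in $t$. So $dh\in L^1(\Omega)$, and $\cF(u)$ is finite exactly when $du\in L^1(\Omega)$.

Let $O$ be the union of $\Omega$ and a small ball about $z_0$, and extend $h^2$ to $\phi$ on $O$ by Lemma \ref{fold}. (For the first assertion, $O=\Omega$ suffices.) Choose smooth proper functions $\chi_i:O\to[0,\infty)$ vanishing on compact sets that exhaust $O$. Apply Sard's theorem to $\phi/\chi_i$ on $\{\chi_i>0\}$. After multiplying $\chi_i$ by a positive constant, zero is a regular value of $\phi_i=\phi-\chi_i$. Let $\Omega_i$ be the component of $\{\phi_i>0\}$ containing a fixed point of $\Omega$.

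Lemma \ref{neu}, applied to $(\Omega_i,\phi_i)$ with $\varepsilon_i\to0$, gives solutions $u^i$. For large $i$ we have $\phi_i=\phi$ on any given compact subset of $\Omega$ and on a fixed patch at $z_0$. By the a priori estimates, after adding constants, a subsequence converges smoothly on compact subsets of $\Omega$. Its limit $u_0$ has $B$ bounded near $z_0$.

Fatou's lemma, \eqref{en} and \eqref{en2} give $du_0\in L^1(\Omega)$. The fluxes have norm at most $2$, so dominated convergence gives
\[
\int_{\Omega\times[0,1]}dv(\Sigma)=0\qquad\text{whenever } v\in W^{1,1}_{\rm loc}(\Omega),\ dv\in L^1(\Omega).
\]
As the integrand of $\cF$ is strictly convex in $du$, the function $u_0$ is the only minimizer up to constants.
\end{proof}

\subsection{Regularity at a fold}

\begin{proof}[Proof of Theorem \ref{A}]
Let $U=t-u_0$ and $r=\sqrt x$, so that $U_r=p/b$. By \eqref{ell},
\[
U_r^2=(1+4xB^2)(1-R^2/B^2).
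\]
Since $r_0\le R\le B\le C$, there is $\theta_0<1$ with $|U_r|\le\theta_0$ for small $x$. Next,
\[
\Psi\,dx=(2+r^2\mathcal L)\,dr,\qquad
\mathcal L=\sum_\pm\frac{4R^2}{1\pm U_r+\sqrt{(1\pm U_r)^2+4r^2R^2}} .
\]
For $|U_r|<1$, the function $\mathcal L$ is analytic in $(r^2,R^2,U_r^2)$.

Regard $r$ as the norm of $\mathbf r\in\bbR^3$, and replace $U_r^2$ by $|\nabla_{\mathbf r}U|^2$. Then $U-y^{n-1}$ is a Lipschitz function of $(\mathbf r,y')$. Away from $\mathbf r=0$ it solves the Euler--Lagrange equation of $\int\rho\mathcal L\,d\mathbf r\,dy'$. The flux of this equation is bounded and $\{\mathbf r=0\}$ has codimension three. So the equation holds weakly across that set.

At $\mathbf r=0$ we have $\mathcal L=4|\xi|^2/N$, where $N=1-|\Pi|^2$ and $\Pi=\nabla_{\mathbf r}U$. Its second derivative in the direction $(\dot\xi,\dot\Pi)$ is
\[
\frac8N\Bigl|\dot\xi-\frac{\dot N}{N}\,\xi\Bigr|^2+\frac{8|\xi|^2|\dot\Pi|^2}{N^2},
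\]
which is positive definite for $\xi\neq0$. Hence, for small $r$, the integrand is uniformly convex on a compact convex set $\{|\Pi|\le\theta_0,\ |\xi_\alpha|\le C,\ \xi_{n-1}=1\}$ containing all the gradients that occur.

A scalar Lipschitz solution of such an equation is smooth, by difference quotients, the De Giorgi--Nash theorem and Schauder theory. It is analytic if the integrand is analytic \cite[Chapter 5]{Mo}. Restrict $U$ to a line through the origin of $\bbR^3$. It is even there, so it is smooth (or analytic) in $(x,y)$ up to $x=0$.

Over a neighborhood of $z_0$ we now have $S(\hO)=\{(t-u_0)^2-\phi\le0\}$. Since $d\phi\ne0$, the differential of this defining function does not vanish on its zero set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
By Lemma \ref{fold}, the tangencies lie exactly over $\partial\Omega$. So (2) follows from the implicit function theorem. Both $u_0$ and $u_1$ are smooth on $\overline\Omega$. Extend them to $M$ and use the map $(z,t)\mapsto(z,t+u_0(z)-u_1(z))$. The two surface areas are $\cF(u_0)$ and $\cF(u_1)$, so uniqueness gives the last assertion.
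\end{proof}

\section{The gradient estimate}\label{S4}

We work in a patch. Put $c_0=(4n)^{-1/2}$ and $s_0=\sqrt{1-c_0^2}$. We shall estimate
\[
\cM=\max\{Z,\ R/s_0,\ B/L\},
\]
where $L\ge2$ is a large constant. Note that $B/L\le\cM\le2B$.

For a smooth function $\ell$ and a unit vector $\nu$, set
\[
Q=1+|\nabla\ell|+|\nabla^2\ell|^{1/2},\qquad
\cJ(\ell,\nu)=\tr_{\nu^\perp}\nabla^2\ell-\tfrac12|\nabla^\top\ell|^2,
\]
where $\top$ denotes projection to $\nu^\perp$. Let $C_0=2+\frac12\sup|\partial_x\gamma|$.

\begin{proposition}\label{contact}
There are positive constants $L,\epsilon_0,C$, depending only on the patch, with the following property. Let $U$ solve \eqref{eq} near a point $z_0$ with $x>0$, and let $R\ge r_0$. Suppose $\cM\le e^\ell$ near $z_0$, with equality at $z_0$, and that at $z_0$
\begin{equation}\label{hyp}
-\ell_x\ge2|D\ell|+C_0,\qquad Q^7\le\epsilon_0e^\ell .
\end{equation}
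Then at $z_0$ we have $B/L<\cM$, $b\le Z/10$, and
\[
\cJ^+:=\cJ(\ell,\nu)+C(1+|\nabla\ell|)\ge0.
\]
If $\cM=Z$ at $z_0$, then also $\nabla^2(\ell-\log Z)\le8\cJ^+G$ on $\ker d(U+h)$.
\end{proposition}

\subsection{Preliminary estimates}

The first lemma lets us calculate as if equality held near $z_0$.

\begin{lemma}\label{jet}
Let $\cG(z,dU)>0$ be smooth, with $V^i=\partial\log\cG/\partial U_i$ a nonzero vector at $z_0$. Suppose $U$ solves \eqref{eq}, and $\varphi=\ell-\log\cG(z,dU)$ has a local minimum $0$ at $z_0$. Then there is a local solution $\widetilde U$ of $\cG(z,d\widetilde U)=e^\ell$ with the same $2$--jet as $U$ at $z_0$. At that point its flux satisfies
\[
\Div\widetilde\sigma=0,\qquad V(\Div\widetilde\sigma)=\Psi^{ij}\varphi_{ij}\ge0 .
\]
\end{lemma}

\begin{proof}
Solve the first order equation by characteristics, with $d\widetilde U(z_0)=dU(z_0)$ and $\widetilde U=U$ on a hypersurface transversal to $V$. Put $v=\widetilde U-U$, and note that $\varphi=\log\cG(z,d\widetilde U)-\log\cG(z,dU)$. At $z_0$, the equation $d\varphi=0$ gives $V^iv_{ij}=0$. With the Cauchy data this yields $v_{ij}=0$. Consequently $\varphi_{ij}=V^lv_{lij}$ and $V(\Div\widetilde\sigma-\Div\sigma)=\Psi^{ij}V^lv_{lij}$.
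\end{proof}

Suppose the first order equation is written as $U_x=\cP(z,\xi)$. Put $\cV=\partial_x-\cP_{\xi_\alpha}\partial_\alpha$, and let $U''$ be the matrix of second derivatives in $y$. Differentiation in $y$ gives
\begin{equation}\label{ric}
\cV\xi=\cP_y,\qquad
\cV U''=U''\cP_{\xi\xi}U''+\cP_{y\xi}U''+U''\cP_{\xi y}+\cP_{yy}.
\end{equation}

The second lemma treats $b=0$. As in Korevaar's gradient estimate \cite{Ko}, the negative gradient term in the Jacobi equation will allow us to localize.

\begin{lemma}\label{jac}
Let $U^0$ be smooth with $W=|\nabla U^0|>0$. Put $\nu=\nabla U^0/W$, $c=dx(\nu)$, $s=\sqrt{1-c^2}$ and $H=\Div\nu$, and assume $|H(z_0)|\le1$. At $z_0$, each of the following is at most $\cJ(\ell,\nu)+C(1+|\nabla\ell|)$:
\begin{enumerate}
\item[(a)] $\nu H$, if $W=e^\ell$ near $z_0$;
\item[(b)] $s^{-2}(\nu-c\,\partial_x)H$, if $sW=s_0e^\ell$ near $z_0$ and $|c(z_0)|\le c_0$.
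\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta$ and $\II$ be the Laplacian and second fundamental form of the level sets of $U^0$. Then $\tr\II=O(1)$ at $z_0$, so $\Delta\ell=\tr_{\nu^\perp}\nabla^2\ell+O(|\nabla\ell|)$. The variation of mean curvature with normal speed $1/W$ gives
\[
\nu H=\Delta\log W-|\nabla^\top\log W|^2-|\II|^2+O(1+|\nabla^\top\log W|).
\]
This proves (a). In (b) we substitute $\log W=\ell-\frac12\log(1-c^2)+\log s_0$. By the Codazzi equation, $\Delta c=\partial_x^\top H-c|\II|^2+O(1+|\II|)$. The quantity in (b) therefore equals
\[
\Delta\ell-|\nabla^\top\ell|^2-\frac{2c}{s^2}\langle\nabla^\top\ell,\nabla^\top c\rangle
+\frac{|\nabla^\top c|^2}{s^4}-\frac{|\II|^2}{s^2}+O(1+|\II|+|\nabla\ell|).
\]
We have $\nabla^\top c=\II(\partial_x^\top)+O(1)$. Since $\tr\II$ is bounded, $|\nabla^\top c|\le s\sqrt{\frac{n-2}{n-1}}\,|\II|+C$. With $a=|\II|/s$, the terms after the first two are thus at most
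\[
2|c|\,a\,|\nabla^\top\ell|-a^2/n+C(1+|\nabla\ell|)\le nc^2|\nabla^\top\ell|^2+C(1+|\nabla\ell|).
\]
As $nc^2\le1/4$, assertion (b) follows.
\end{proof}

The third lemma is a version of the differentiability of the dual solution, which is familiar for functionals of linear growth \cite{Bi}.

\begin{lemma}\label{flux}
Under the hypotheses of Proposition \ref{grad},
\[
\int_{\{\varepsilon\le x\le x_1/2,\ |y'|\le4\}}|\partial_x\sigma^x|^2\,dx\,dy'\le CI .
\]
\end{lemma}

\begin{proof}
Put $\Phi=\rho\Psi$. Upper indices on $\Phi$ denote derivatives in $dU$, and lower ones explicit derivatives in $y$. Since $b$ is independent of $y$,
\[
|\Phi_\alpha|+|\Phi_{\alpha\alpha}|\le C\Psi,\qquad|\Phi^i_\alpha|\le C,\qquad0\le(\Phi^{ij})\le C/R.
\]
Fix a direction $\alpha$ among the $y'$. The field $\partial_\alpha(\rho\sigma^i)=\Phi^{ij}U_{j\alpha}+\Phi^i_\alpha$ has zero coordinate divergence, and its $x$--component vanishes on $x=\varepsilon$. Test with $\eta^2U_\alpha$, where $\eta$ is a fixed cutoff vanishing near $x=x_1$ and $|y'|=5$. Write $\Phi^i_\alpha U_{i\alpha}=\partial_\alpha(\Phi_\alpha)-\Phi_{\alpha\alpha}$ and integrate by parts. Since $|U_\alpha|\le CR\le C\Psi$, the Cauchy--Schwarz inequality gives
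\[
\int\eta^2\Phi^{ij}U_{i\alpha}U_{j\alpha}\le CI.
\]
As $R\ge r_0$, it follows that $\int\eta^2|\partial_\alpha(\rho\sigma)|^2\le CI$. Finally use $\partial_x(\rho\sigma^x)=-\sum_\alpha\partial_\alpha(\rho\sigma^\alpha)$.
\end{proof}

\subsection{Differential inequalities for the gradient}

We prove Proposition \ref{contact}, distinguishing which quantity realizes $\cM$ at $z_0$. In each case we replace $U$ by the function given by Lemma \ref{jet}, so that this quantity equals $e^\ell$ identically. We then differentiate a positive multiple $\cE$ of $\Div\sigma$ along a positive multiple of $V$. At $z_0$ we have $\cE=0$, and the derivative is nonnegative. All estimates are made at $z_0$. Replacing $U$ by $-U$ if necessary, we assume $p\ge0$ there. Auxiliary letters are local to each case.

\medskip\noindent\emph{Case 1: $B=Le^\ell$.}
The constants in this case are independent of $L$. By \eqref{id1}, $\theta:=B/A\le Z/B\le1/L$. Put
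\[
\chi=\sqrt{1-R^2/B^2},\qquad q=\frac{b^2R^2}{B^4+b^2R^2}=(1-\theta^2)s^2.
\]
Then $\cP=A\chi$, $P=\chi B^2/A$, $X=P\cV$ and $\sigma=2\chi(1-q)\cV$. The field $V$ is a positive multiple of $X$. Differentiating $\cP$, we get
\begin{gather*}
m:=-P\cP_{\xi\xi}=\gamma^{-1}+\frac{\xi^\sharp\otimes\xi^\sharp}{B^2-R^2},\\
X\xi_\alpha=P\cP_{y^\alpha}=Z^2\ell_\alpha-\tfrac12(\partial_\alpha\gamma^{-1})(\xi,\xi).
\end{gather*}
Hence $X(R^2)=2Z^2\,d\ell(\xi^\sharp)+P(\partial_x\gamma^{-1})(\xi,\xi)$, and
\[
X\log\chi=\frac{2R^2X\ell-X(R^2)}{2\chi^2B^2},\qquad
\frac{Xq}{1-q}=q\Bigl(\frac{X(R^2)}{R^2}-4X\ell-\frac Px\Bigr).
\]
It follows that
\begin{align*}
\cE:=\Theta^{-1}\Div\sigma&=m\cdot U''+X\log\bigl(\rho\chi(1-q)\bigr)-P\tr\cP_{\xi y}\\
&=m\cdot U''+\frac{qP}x+P\,\partial_x\log\rho+f^\alpha\xi_\alpha .
\end{align*}
Here the $f^\alpha$ are affine in $d\ell$. Their coefficients are smooth functions of $(z,\nu,Z/B,\theta)$ in the compact range $0\le Z/B,\theta\le\frac12$.

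We have $X\xi=O(QZ^2)$ and $XP=(1-\theta^2)P^2/(2x)+O(QZP)$. So the derivatives of $\nu$, $Z/B$ and $\theta$ along $X$ are $O(P/x+QZ)$. This gives
\[
X\bigl(P\,\partial_x\log\rho+f^\alpha\xi_\alpha\bigr)\le C\Bigl(\frac{P^2}x+\frac{QRP}x+Q^2Z^2\Bigr).
\]
Also $Xm$ and $P\cP_{\xi y}$ are $O(QZ)$, and $P\cP_{yy}=O(Q^2Z^2)$. By \eqref{ric},
\[
X(m\cdot U'')=-\tr(mU''mU'')+O(QZ|U''|+Q^2Z^2)\le CQ^2Z^2.
\]
The remaining term satisfies
\[
X\Bigl(\frac{qP}x\Bigr)=\frac{qP^2}{x^2}\Bigl(\frac{1-\theta^2}2-2+q\Bigr)+O\Bigl(\frac{QRP}x\Bigr).
\]
Adding these and dividing by $Z^2$, we obtain
\[
0\le Z^{-2}X\cE\le-\frac38\Bigl(\frac{sc}x\Bigr)^2+C\Bigl(\frac{c^2}x+Q\frac{sc}x+Q^2\Bigr).
\]
Since $1/x=4b^2\ge3A^2$, we have $s^2/x\ge3r_0^2L^4$. We now fix $L$ so large that the term $Cc^2/x$ is absorbed. Then $sc/x\le CQ$. On the other hand,
\[
sc/x\ge3R\chi AB^2/Z^2\ge r_0e^\ell .
\]
For small $\epsilon_0$ this contradicts \eqref{hyp}. So Case 1 does not occur.

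\medskip\noindent\emph{Case 2: $Z=e^\ell$.}
Now $c\ge c_0$ and $1-\kappa^2\ge L^{-2}$. Put
\[
\beta=be^{-\ell},\qquad\omega=e^{-\ell}\xi,\qquad S=e^{-\ell}U''.
\]
By \eqref{id2}, $\beta\le L^2/c_0$, and $\kappa^2$ is a smooth function of $\beta^2c^2$. We regard coefficients as smooth functions of $(z,\omega,\beta^2)$ on a compact range, and write $\sD=\beta^2\,\partial/\partial(\beta^2)$. When a coefficient is differentiated in $x$, the variation of $b$ contributes $-x^{-1}\sD$. Set
\[
T=\frac{s^2}{c^2},\quad\lambda=\frac{\kappa^2}{1+\kappa^2},\quad j=1-2\lambda,\quad a=\lambda T,\quad
q=\frac{\kappa^2T}{1+\kappa^2T}=\frac a{1-\lambda+a}.
\]
Then $0\le\lambda<\frac12$, the number $j$ is bounded away from zero, and $q$ is comparable to $\beta^2s^2$.

We have $\cP=P+\kappa b$ with $P=\sqrt{Z^2-R^2}$. For fixed $b$, \eqref{id2} gives $d\cP=dP+\lambda Z^2P^{-1}\,d\log(P/Z^2)$. Hence
\[
\cP_R=-\frac sc\Bigl(1+\frac\lambda{c^2}\Bigr),\qquad c\,\cP_Z=1+\frac\lambda{c^2}-2\lambda\ge\frac12 .
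\]
Put $V_0=c\cV=cZ\cP_ZV$ and $\cE=|\sigma|^{-1}\Div\sigma$. Since $|\sigma|\le2$, Lemma \ref{jet} gives
\begin{equation}\label{low}
V_0\cE\ge\tfrac14Z\,\Psi^{ij}\varphi_{ij}\ge0.
\end{equation}
By \eqref{id2}, $\sigma=2e^{-f}\nu$ with $f=\frac12\log(1+\kappa^2T)$. This function is $\beta^2s^2$ times a smooth coefficient. Thus
\[
\cE=\Div\nu-\nu f=m\cdot S+f_1+\frac cx\,\sD f ,
\]
where $m$ is a smooth matrix coefficient and $f_1$ is affine in $d\ell$ with smooth coefficients. At $\omega=0$ we have $f_1=\partial_x\log\rho$, independently of $\beta$. Therefore $\sD f_1=O(\beta^2sQ)$. Since $V_0\omega=O(Q)$ by \eqref{ric}, we find
\begin{equation}\label{VE}
V_0\cE=\mathcal Q-\frac cx\,\sD m\cdot S-\frac{c^2}{x^2}(\sD f+\sD^2f)+O\Bigl(\frac{\beta^2sQ}x\Bigr).
\end{equation}
Here $\mathcal Q$ is the expression obtained when $b$ is treated as a constant. It is a polynomial in $(S,\nabla\ell,\nabla^2\ell)$ with smooth coefficients. Its degree is at most two if $\nabla^2\ell$ is counted twice. By \eqref{ric},
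\[
\mathcal Q=-\tr(mS\hat mS)+O(Q|S|+Q^2),\qquad\hat m=-cZ\cP_{\xi\xi}.
\]

To compute these matrices, use an orthonormal basis whose first vector is parallel to $\omega$. Modulo terms free of $S$, we have $\partial_1c=-sS_{11}/c$ and $\partial_xc=(1+\lambda/c^2)TS_{11}$, so $\nu c=aS_{11}/c$. Moreover,
\[
\sD\kappa^2=j\kappa^2,\quad\sD\lambda=j\lambda(1-\lambda),\quad\sD q=jq(1-q),\quad\sD f=\tfrac12jq .
\]
Since $c\,\partial_c=2\sD$ on functions of $\kappa^2$, we also have $c\,\partial_cf=-q(2\lambda+1/T)$. These formulas give
\begin{align*}
m&=\operatorname{diag}(m_1/c^2,1,\dots,1),& m_1&=1+a+\lambda q+2\lambda aq,\\
\hat m&=\operatorname{diag}(\hat m_1/c^2,1+\lambda/c^2,\dots),&\hat m_1&=1+a+\lambda+2\lambda a(3-2\lambda),
\end{align*}
and
\begin{gather*}
\sD f+\sD^2f=\tfrac12jq\bigl(j+2\lambda^2+j(1-q)\bigr)\ge\tfrac12j^2q(2-q),\\
\sD m_1=j\bigl[(1-\lambda)a+(2-\lambda-q)\lambda q+2(3-2\lambda-q)\lambda aq\bigr].
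\end{gather*}
The Cauchy--Schwarz inequality with weights $a,\lambda q,2\lambda aq$ yields
\[
(\sD m_1)^2\le j^2qm_1\bigl[1+a+(2-q)^2\lambda+2(3-2\lambda-q)^2\lambda a\bigr].
\]
We have $1+a+(2-q)^2\lambda\le\frac32(2-q)(1+a+\lambda)$. We also have $(3-2\lambda-q)^2\le\frac32(2-q)(3-2\lambda)$; by convexity it suffices to check this at $q=0$ and $q=1$. Hence
\[
(\sD m_1)^2\le3\,m_1\hat m_1\,(\sD f+\sD^2f).
\]
Because $3<4$, the second term of \eqref{VE} is strictly absorbed by $-m_1\hat m_1S_{11}^2/c^4$ and the third term. We conclude that
\[
0\le V_0\cE\le-C^{-1}\bigl(|S|^2+\beta^2s^2/x^2\bigr)+CQ^2 .
\]

Thus $|S|\le CQ$ and $4r_0\beta^3e^\ell\le\beta s/x\le CQ$. By \eqref{hyp}, $\beta Q^2\le C\epsilon_0^{1/3}$. In particular $b\le Z/10$ for small $\epsilon_0$. The second and fourth terms of \eqref{VE} are $O(\beta Q^2)$, and so is $\mathcal Q-\mathcal Q|_{\beta=0}$. Hence
\[
V_0\cE\le\mathcal Q|_{\beta=0}+C,\qquad\bigl|\cE|_{\beta=0}\bigr|\le C\beta Q\le1.
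\]
The quantities $\cE|_{\beta=0}$ and $\mathcal Q|_{\beta=0}$ are $H$ and $\nu H$ for the solution of $|\nabla U^0|=e^\ell$, $U^0_x>0$, that agrees with $U$ on the level set of $x$ through $z_0$. Lemma \ref{jac}(a) gives $V_0\cE\le\cJ^+$. Together with \eqref{low} and $W_\pm\le2Z$, this proves $\cJ^+\ge0$ and $\nabla^2\varphi\le8\cJ^+G$ on both hyperplanes $\ker d(U\pm h)$.

\medskip\noindent\emph{Case 3: $R=s_0e^\ell$.}
Now $|c|\le c_0$ and $R\le B\le LR/s_0$. The field $V$ is a positive multiple of $E=\xi^\sharp/R$. Put
\[
\beta=b/R,\qquad c_\pm=R/W_\pm=\cos\vartheta_\pm,\qquad s_\pm=(p\pm b)/W_\pm=\sin\vartheta_\pm .
\]
Then $\sigma=\sigma^x\partial_x+\mu E$, with $\sigma^x=s_++s_-$ and $\mu=c_++c_-$. By \eqref{id1}, $|\kappa|$ stays away from $1$. So $c_+$, $c_-$ and $\mu$ are all comparable to $(1+\beta^2)^{-1/2}$. For $\vartheta=\vartheta_++\vartheta_-$ we have $\tan(\vartheta/2)=c/s$, and thus $\cos\vartheta=1-2c^2\ge\frac34$.

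Let $S$ be the restriction of $DE$ to the orthogonal complement of $E$ in the level set of $x$, and let $Y=D^\perp p/R$ be the component of $Dp/R$ in that complement. Since $dU$ is closed, $S$ is symmetric and
\[
D_EE=D^\perp\ell,\qquad[\partial_x,E]=Y+O(1),\qquad Ep/R=\ell_x-g_0,
\]
where $g_0=-\frac12(\partial_x\gamma)(E,E)$. In particular $\Div E=O(1+|S|)$, and the Bochner formula gives
\[
E(\Div E)=\Div(D^\perp\ell)-|S|^2+O(1)=-|S|^2+O(Q|S|+Q^2).
\]
Define
\[
(a_0,a_1,a_2)=R\,(\Psi_{pp},\Psi_{pR},\Psi_{RR})=\sum_\pm(c_\pm^3,\,-c_\pm^2s_\pm,\,c_\pm s_\pm^2).
\]
Then $a_i=O(\mu^{3-i})$ and $\partial a_i/\partial s_\pm=O(\mu^{1-i})$, and $a_0$ is comparable to $\mu^3$. Since $Db=0$,
\begin{gather*}
E\sigma^x=a_0(\ell_x-g_0)+a_1E\ell,\qquad E\mu=a_1(\ell_x-g_0)+a_2E\ell,\\
D^\perp\sigma^x=a_0Y+a_1D^\perp\ell.
\end{gather*}
We regard $s_\pm$ as functions of $(\sigma^x,\beta)$. From $\tan\vartheta_+-\tan\vartheta_-=2\beta$ we get
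\[
a_0\,ds_\pm=c_\pm^3\,d\sigma^x\pm2c_+^3c_-^3\,d\beta .
\]
Using $\sin(\vartheta_+-\vartheta_-)=2\beta c_+c_-$, this yields
\begin{equation}\label{da}
\partial_\beta(a_0,a_1)=-\frac{12\beta c_+^4c_-^4}{a_0}\,(\cos\vartheta,-\sin\vartheta).
\end{equation}
It also yields $Es_\pm=O(\mu^2Q)$, whence $EE\mu=O(\mu Q^2)$.

Now consider
\[
\cE:=\Div\sigma=\partial_x\sigma^x+\sigma^x\partial_x\log\rho+E\mu+\mu\Div E .
\]
As $\cE(z_0)=0$ and $|\sigma^x|\le\mu$, we have $\partial_x\sigma^x=O(\mu(Q+|S|))$. Apply $E$ to $\cE$, using
\[
E\,\partial_x\sigma^x=\partial_x(E\sigma^x)-[\partial_x,E]\sigma^x,\qquad\partial_x\beta=-\beta/(2x)-\beta\ell_x .
\]
By \eqref{da} and the preceding bounds, the result is
\begin{equation}\label{EE}
\begin{split}
E\cE={}&\frac{6\beta^2c_+^4c_-^4}{a_0x}\bigl[(\ell_x-g_0)\cos\vartheta-(E\ell)\sin\vartheta\bigr]\\
&-a_0|Y|^2-\mu|S|^2+O\bigl(\mu Q(Q+|S|+\mu|Y|)\bigr).
\end{split}
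\end{equation}
The bracket is at most $-1$ by \eqref{hyp}. Since $1/x=4\beta^2R^2$, its coefficient is comparable to $\mu(\beta\mu)^4R^2$. So $E\cE\ge0$ implies
\[
|S|+\mu|Y|+(\beta\mu)^2R\le CQ .
\]
For small $\epsilon_0$ we deduce that $\beta Q^2\le C\epsilon_0^{1/2}$ and $b\le Z/10$. Also $S$, $Y$ and $\partial_x\sigma^x$ are $O(Q)$.

Discard the negative first term of \eqref{EE}. What remains is the expression obtained when $b$ is treated as a constant. It is a polynomial of degree at most two in $(S,Y,\partial_x\sigma^x,\nabla\ell,\nabla^2\ell)$, counted as before, with coefficients smooth in $(z,E,\sigma^x,\beta)$. Setting $\beta=0$ changes it by $O(\beta Q^2)$, and changes $\cE$ by $O(\beta Q)$.

The resulting values are $2EH$ and $2H$ for a solution $U^0$ of $R=s_0e^\ell$ with the same $E,S,Y,\sigma^x,\partial_x\sigma^x$ at $z_0$, where its flux is computed with $b=0$. Such a solution exists, because these data prescribe only the differential and the Hessian on a hyperplane transversal to $E$. Its normal $\nu^0$ satisfies $\nu^0=\nu+O(\beta)$ and $|dx(\nu^0)|=|\sigma^x|/2\le c_0$. Lemma \ref{jac}(b) and $E\cE\ge0$ now give $\cJ^+\ge0$. This proves Proposition \ref{contact}. \qed

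\subsection{The final estimates}

We use the method of sliding paraboloids, as in Cabr\'e \cite{Ca} and Savin \cite{Sa}, in the variables $y'$ only.

\begin{proof}[Proof of Proposition \ref{grad}]
We choose $\Lambda_1\ge1$, $\Lambda_2\ge2\Lambda_1$, $\delta\le1/\Lambda_2$ and $\cM_0$, in this order. Put
\[
\psi(x)=\Lambda_1x+\Lambda_2x^2,\qquad v=(\cM_0/\cM)^{1/8}.
\]
On $[0,\delta]$ we have $0\le\psi\le1$ and $\Lambda_1\le\psi'\le\Lambda_1+2$. Suppose that $v\le1$ at a point $(x^*,y^*)$ with $x^*\le\delta$ and $|y^*|\le1$. We shall derive a contradiction, which proves $B\le L\cM_0$.

For each $\bar y$ with $|\bar y-y^*|\le1$, minimize $v-\psi(x)+|y'-\bar y|^2$ over $\varepsilon\le x\le\delta$, $|y'|\le4$. The minimum $a$ is at most $2$. At a minimum point $z_0$ we therefore have $v\le3$ and $|y'|\le2+\sqrt3<4$. If $\cM_0>2\cdot3^8B_1$, then also $x<\delta$ there. Near $z_0$ define
\[
\zeta=a+\psi(x)-|y'-\bar y|^2,\qquad\ell=\log\cM_0-8\log\zeta .
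\]
Then $\cM\le e^\ell$, with equality at $z_0$, where $0<\zeta\le3$.

We have $-\ell_x\ge8\Lambda_1/\zeta$ and $|D\ell|\le C/\zeta$. Fix $\Lambda_1$ so that the first inequality in \eqref{hyp} holds. This excludes $x=\varepsilon$. Indeed, $p$ vanishes on that hypersurface, so there $\cM=R/s_0$ and $\partial_x\log R>-C_0\ge\ell_x$. Next, $Q^7e^{-\ell}\le C(\Lambda_2)\zeta/\cM_0$. So the second inequality in \eqref{hyp} holds for large $\cM_0$.

Proposition \ref{contact} now applies. Since $|\nabla^\top x|=s$,
\[
0\le\cJ^+=-\frac{8\tr_{\nu^\perp}\nabla^2\zeta}\zeta-\frac{24|\nabla^\top\zeta|^2}{\zeta^2}+C(1+|\nabla\ell|)
\le\frac{C_1-16\Lambda_2s^2}\zeta,
\]
where $C_1$ is independent of $\Lambda_2$, $\delta$ and $\cM_0$. Fix $\Lambda_2\ge C_1$. Then $s\le\frac14$, so $\cM=Z$ in a neighborhood of $z_0$. Using $b\le Z/10$ and $\ell-\log Z=8\log(v/\zeta)$, we obtain at $z_0$
\begin{equation}\label{three}
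|\sigma^x|\ge1,\qquad|p+b|\ge R,\qquad\nabla^2(v-\zeta)\le C_1G\ \text{ on }\ker d(U+h).
\end{equation}

Let $\mathcal C$ be the compact set of $y'$--coordinates of all these minimum points, as $\bar y$ varies. The function $\Gamma(y')=\min_x(v-\psi)$ is semiconcave, being the minimum of a compact family of smooth functions. At a point of $\mathcal C$ it is touched from below by $a-|y'-\bar y|^2$. It is touched from above by $(v-\psi)(x(y'),y')$, where $x(y')$ is the affine function whose graph passes through $z_0$ and is tangent to $\ker d(U+h)$. By \eqref{three}, the slope of $x(y')$ is bounded, and the Hessian of this upper function is at most $C$.

Consequently $\Gamma$ is differentiable on $\mathcal C$, and $y'\mapsto\bar y=y'+\frac12\partial_{y'}\Gamma$ is a Lipschitz map of $\mathcal C$ onto a unit ball. Almost everywhere on $\mathcal C$ we have $-2\le\partial_{y'}^2\Gamma\le C$. By the area formula, $|\mathcal C|\ge1/C$, with $C$ independent of $\delta$ and $\cM_0$.

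On the other hand, $\sigma^x=0$ on $x=\varepsilon$. For $y'\in\mathcal C$, \eqref{three} gives
\[
1\le\delta\int_\varepsilon^\delta|\partial_x\sigma^x(x,y')|^2\,dx.
\]
By Lemma \ref{flux}, $|\mathcal C|\le C\delta I$. For small $\delta=\delta(I)$ the two bounds contradict each other.
\end{proof}

\section{Degenerate tangencies}\label{S5}

The projection of a smooth body can have a nonsmooth boundary; Kiselman \cite{Ki} studied this for convex bodies. A symmetry lets us transfer such a singularity to $S(\hO)$ without computing $u_0$.

\begin{proof}[Proof of Theorem \ref{C}]
Let $\tau$ translate along a geodesic through $o$ with direction $v$. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition at $o$, and choose a maximal abelian subspace of $\mathfrak p$ containing $v$. Consider the map of $\mathfrak g$ which is $-1$ on the restricted root spaces of odd height, and $1$ on the other root spaces and on $\mathfrak g_0$. It is an automorphism which preserves the simple factors and commutes with the Cartan involution. It therefore induces an isometry fixing $v$. Its $(-1)$--eigenspace in $\mathfrak p$ has dimension at least the sum of the multiplicities of the simple roots. This sum is at least two because $n\ge3$.

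Composing with the geodesic symmetry at $o$, we get an isometric involution $\iota$ with $\iota\tau_t=\tau_{-t}\iota$. The map $J=d\iota|_{v^\perp}$ fixes two orthonormal vectors $e_1,e_2$. For $z$ in a large ball of $v^\perp$ and small $\epsilon>0$, use the coordinates $(z,t)\mapsto\tau_t\exp_o(\epsilon z)$. In them $\iota(z,t)=(Jz,-t)$.

Let $\psi$ be smooth, even and convex, with $\psi(0)=0$ and quartic growth. Let $a^2>0$ be a regular value of $|z|^2+z_2t+\psi(t)$. Take for $\hO$ the component containing the origin of
\[
\{|z|^2+z_2t+\psi(t)\le a^2\}.
\]
Convexity in $t$ gives (1). It also shows that the endpoints of the chords over $\Omega$ are simple roots, which gives (2). Near $ae_1$,
\begin{equation}\label{sh}
\Omega=\{|z|^2<a^2+\psi^*(z_2)\},
\end{equation}
where $\psi^*$ is the Legendre transform of $\psi$.

Since $h\circ J=h$, the function $-u_0\circ J$ is also a minimizer. By uniqueness we can normalize $u_0$ so that $u_0\circ J=-u_0$. Then $S(\hO)$ is $\iota$--invariant, and $u_0=0$ on the fixed space of $J$. Near $(ae_1,0)$, the intersection of $S(\hO)$ with the fixed set $N=\{Jz=z,\ t=0\}$ of $\iota$ is thus $(\overline\Omega\times\{0\})\cap N$.

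Suppose $S(\hO)$ were of class $C^l$ near that point, with $l\in\{1,2\}$. Averaging gives an $\iota$--invariant $C^l$ defining function. Its gradient at the point is nonzero and tangent to $N$. So the intersection with $N$ would be a $C^l$ domain in $N$.

For $\psi=t^4$, the function $\psi^*$ is a positive multiple of $|z_2|^{4/3}$, and \eqref{sh} excludes $l=2$. If $\psi$ vanishes exactly on $[-1,1]$, then $\psi^*(z_2)=|z_2|+o(|z_2|)$, and \eqref{sh} excludes $l=1$.
\end{proof}

\end{document}
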